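\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\TT{\mathbb{T}}
\renewcommand\SS{\mathbb{S}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\id{id}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\vect}{\mathfrak{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
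\newcommand{\sA}{\mathsf{A}}
\newcommand{\se}{\mathsf{e}}

\begin{document}

\title[Exact and universal embeddings in the Euler equation]{Exact and universal embeddings of finite dimensional dynamics in the incompressible Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth vector field on a closed $n$-manifold is, with no perturbation, the restriction to an invariant manifold of the Euler evolution on the torus $\TT^{6n+9}$, for a Riemannian metric as close to the flat one as we wish.

We also prove that, if a small perturbation is allowed, neither the dimension nor the metric needs to depend on the dynamics. There is one metric on $\TT^{43}$ whose Euler equation contains, up to an arbitrarily $C^m$-small error, every smooth flow on every closed manifold of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

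Let $(M,g)$ be a closed Riemannian manifold. The velocity $u_t$ and the pressure $P_t$ of an ideal fluid filling $M$ obey the \emph{Euler equations}
\begin{equation}\label{euler}
\partial_t u_t+\nabla_{u_t}u_t=-\nabla P_t\,,\qquad \Div u_t=0\,.
\end{equation}
Smooth solutions exist for a short time and are unique \cite{EM}, so \eqref{euler} generates a local flow on the space $\vect^\infty(M)$ of smooth divergence-free fields. This paper is about the finite dimensional flows that occur inside it.

Tao \cite{Tao1} showed that any homogeneous quadratic ODE conserving a positive definite quadratic form embeds linearly in \eqref{euler} for a suitable $(M,g)$. Building on this, Torres de Lizaur \cite{TdL} embedded the polynomial vector fields on spheres and tori. He deduced that any smooth vector field $X$ on a closed manifold $N$ embeds \emph{after an arbitrarily small perturbation}. His fluid domain is $SO(d)\times\TT^d$, where $d$ is governed by the degree of a polynomial approximation of $X$. The resulting bound on $\dim M$ depends on $X$, and tends to infinity as the size of the perturbation tends to zero.

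The later results on \eqref{euler} that we know concern special dynamics. Cardona, Miranda and Peralta-Salas \cite{CMP} obtained Turing completeness, in a dimension that they estimate by $10^{35}$. Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT} embedded linear flows on tori in the Euler equation on flat tori, and Heslin and Preston \cite{HP} found explicit oscillating solutions in dimensions two and three. Realizing a flow by the particle paths of a steady solution, as in \cite{CMPP1}, is a different problem.

We improve the theorem of \cite{TdL} in two directions. Throughout, $\TT=\RR/2\pi\ZZ$, smooth means $C^\infty$, and $\phi^t_X$ is the flow of $X$. A map from a compact manifold to $\vect^\infty(M)$ is a \emph{$C^m$ embedding} if it is injective, has injective differential, and is of class $C^m$ for the $C^k$ norm on the target for every finite $k$. The first result removes the perturbation and makes the dimension linear in $\dim N$.

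\begin{theorem}\label{exact}
Let $X$ be a smooth vector field on a closed manifold $N$ of dimension $n$, and let $M=\TT^{6n+9}$. There are
\begin{enumerate}
\item a smooth metric $g$ on $M$, which can be taken in any given $C^\infty$ neighbourhood of the flat metric,
\item a smooth embedding $\Theta:N\to\vect^\infty(M)$,
\end{enumerate}
such that $u_t=\Theta(\phi^t_X(p))$ solves \eqref{euler} for every $p\in N$.
\end{theorem}

The second result keeps the perturbation, but uses a single Riemannian manifold for all dynamical systems.

\begin{theorem}\label{universal}
In any $C^\infty$ neighbourhood of the flat metric on $M=\TT^{43}$ there is a smooth metric $g$ with the following property. Given a closed manifold $N$ of any dimension, a smooth vector field $X$ on $N$, an integer $m\geq1$ and $\epsilon>0$, there are
\begin{enumerate}
\item a $C^m$ vector field $Y$ on $N$ with $\|X-Y\|_{C^m(N)}\leq\epsilon$,
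\item a $C^m$ embedding $\Theta:N\to\vect^\infty(M)$,
\end{enumerate}
such that $u_t=\Theta(\phi^t_Y(p))$ is a smooth solution of \eqref{euler} on $(M,g)$ for every $p\in N$.
\end{theorem}

Theorem \ref{exact} will follow from its Euclidean version:

\begin{theorem}\label{cube}
Let $\cC\subset\RR^k$ be a closed cube, and $X$ a smooth vector field with compact support in its interior. Then the conclusion of Theorem \ref{exact} holds with $N=\cC$ and $M=\TT^{3k+9}$.
\end{theorem}

\begin{remark}
We do not prove the common strengthening of Theorems \ref{exact} and \ref{universal}, namely exact embeddings of all flows in one fixed dimension. Also, unlike in \cite{TdL}, we do not assert that $\Theta(N)$ spans a finite dimensional linear space. In Theorem \ref{universal} the dependence on $p$ has finite, though arbitrarily high, regularity.
\end{remark}

Here is an outline of the arguments. Both use Tao's device \cite{Tao1,Tao2} of adding circle factors whose momenta are scalars carried by the fluid. It lets us prescribe a Lagrangian for each particle, provided that the Lagrangian depends on the particle through boundedly many scalars.

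For Theorem \ref{cube}, the particles travel at unit speed around a circle. Each stores a point of $\cC$ in its transverse displacement, and one lap applies a fixed time map of $X$ to that point. An arbitrary smooth function is evaluated exactly by adding up its Fourier series, one term at a time, in infinitely many stretches of the circle. Every auxiliary operation is undone after use, as in Bennett's reversible computation \cite{Be}. All phases of the lap are present at once, so the velocity field depends only on the current point of $\cC$.

For Theorem \ref{universal}, no particle has room to store a point of $N$, and the particles must communicate. Incompressibility forces them all to share one displacement $b(t)$ along a circle. Each computes a few exponentially weighted time averages of functions of $b$, and the pressure adds up the forces that they exert. We realize in this way, exactly, a class of ODEs that we call filter systems. We then show that filter systems approximate every flow. That step combines a variant of Takens' embedding theorem \cite{Ta} with normal hyperbolicity. The latter is used for a similar purpose in \cite{TdL}, and invariant manifold methods underlie the realization of vector fields in dissipative equations \cite{Po,Va}.

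\subsection{Applications of Theorems \ref{universal} and \ref{cube}}

Exactness gives access to dynamics that a perturbation would change. Cutting off a field outside a large ball, or extending it from $\SS^3$ to $\RR^4$, Theorem \ref{cube} yields:

\begin{corollary}
The Lorenz equations, on any given compact invariant set, embed in the Euler equation for a metric on $\TT^{18}$. Every smooth flow on $\SS^3$ embeds in the Euler equation for a metric on $\TT^{21}$.
\end{corollary}

The second statement applies to the Turing complete flow on $\SS^3$ built in \cite{CMPP2}. Whether one of its orbits reaches an open set thus becomes the same question for an Euler solution in dimension $21$.

Since Theorem \ref{universal} allows $m=1$, robust dynamics of all dimensions coexist on one manifold:

\begin{corollary}
The Euler equation on the manifold $(\TT^{43},g)$ of Theorem \ref{universal} contains, up to orbit equivalence, every $C^1$ structurally stable smooth flow on a closed manifold. In particular it contains every smooth Anosov flow.
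\end{corollary}

Section \ref{s2} proves Theorems \ref{exact} and \ref{cube}, assuming a proposition that is established in Section \ref{s3}. Section \ref{s4} deduces Theorem \ref{universal} from two propositions, proved in Sections \ref{s5} and \ref{s6}. Section \ref{s7} lists what remains open.

\section{Proof of Theorems \ref{exact} and \ref{cube}}\label{s2}

By Whitney's theorem, a closed $n$-manifold embeds in $\RR^{2n}$, and a vector field on it extends to a compactly supported one. So Theorem \ref{exact} follows from Theorem \ref{cube} with $k=2n$. We prove the latter in three steps, taking $\cC=[-1,1]^k$.

\subsection{Step 1}

Let $F=\TT^{k+3}$, and write $\iota(\xi)=(\xi,0,0,0)\in F$ for $\xi\in\RR^k$.

\begin{proposition}\label{lap}
Let $\psi$ be a smooth diffeomorphism of $\RR^k$, equal to the identity outside a compact subset of the interior of $\cC$, with $|\psi-\id|\leq1$ and $\|D\psi-I\|\leq\frac12$. Let $\rho_0,\dots,\rho_{2k+4}$ be the functions
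\[
1,\qquad \cos a_l,\qquad \sin a_l\qquad(1\leq l\leq k+2)
\]
of $a\in F$. There are vector fields $W_\alpha(s,\cdot)$ on $F$, smooth on $[0,2\pi]\times F$ and zero for $s$ near $0$ and $2\pi$, with the following property. For $\xi\in\cC$, let $\Psi_{s,\xi}(a)=y(s)$ be the solution of
\begin{equation}\label{lapeq}
\frac{dy}{ds}=\sum_\alpha\rho_\alpha(a)W_\alpha(s,y)\,,\qquad y(0)=a+\iota(\xi)\,.
\end{equation}
Then every $\Psi_{s,\xi}$ is a volume-preserving diffeomorphism of $F$, and
\[
\Psi_{2\pi,\xi}(a)=a+\iota(\psi(\xi))\,.
\]
\end{proposition}

The proof is given in Section \ref{s3}.

\subsection{Step 2}

Next we explain how to produce Euler solutions from particle Lagrangians. This step is a variant of the reductions in \cite{Tao1,Tao2}, and will also be used for Theorem \ref{universal}.

Let $B$ be a flat torus. By \emph{data} on $B$ we mean smooth $1$-forms $A=(A_0,\dots,A_J)$ and a smooth symmetric matrix $S=(S_{\alpha\beta})_{0\leq\alpha,\beta\leq J}$ of functions. For $\rho\in\RR^{J+1}$ they define the Lagrangian
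\begin{equation}\label{lagr}
\cL_\rho(x,\dot x)=\tfrac12|\dot x|^2+\sum_\alpha\rho_\alpha A_\alpha(\dot x)+\sum_{\alpha,\beta}S_{\alpha\beta}(x)\rho_\alpha\rho_\beta\,.
\end{equation}
A \emph{motion} for $(A,S)$ is a smooth time-dependent pair $(v_t,\varrho_t)$ such that:
\begin{itemize}
\item $v_t$ is a divergence-free field on $B$;
\item $\varrho_t:B\to\RR^{J+1}$ is transported by $v_t$, and its component of index $0$ is a constant;
\item for some smooth functions $P_t$ on $B$, each trajectory of $v_t$ solves the Euler--Lagrange equations of $\cL_\rho-P_t$, where $\rho$ is the value of $\varrho_t$ on that trajectory.
\end{itemize}
The substitution
\begin{equation}\label{scaling}
(A,S,\varrho)\longmapsto(\tau A,\tau^2S,\varrho/\tau)\,,\qquad\tau>0\,,
\end{equation}
takes motions to motions, so the data can always be made small.

\begin{lemma}\label{lift}
Suppose that $I-2S$ is positive definite. There are a metric $g_{A,S}$ on $M=B\times\TT^{J+1}$ and a continuous linear map $\cU$, with a continuous linear left inverse, such that $u_t=\cU(v_t,\varrho_t)$ solves \eqref{euler} for every motion. The metric $g_{A,S}$ tends to the flat one when $(A,S)\to0$ in $C^\infty$.
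\end{lemma}

\begin{proof}
Add a function $\kappa$ to the $(0,0)$ entry of $I-2S$ so that the resulting matrix $H$ has determinant $1$. The cofactor of that entry is a positive minor, so $\kappa$ is unique and smooth. By Sylvester's criterion, $H$ is positive definite. With $\theta\in\TT^{J+1}$, set
\begin{gather*}
g_{A,S}=|dx|^2+\sum_{\alpha,\beta}(H^{-1})_{\alpha\beta}(d\theta_\alpha+A_\alpha)(d\theta_\beta+A_\beta)\,,\\
\cU(v,\varrho)=v+\sum_\alpha\big((H\varrho)_\alpha-A_\alpha(v)\big)\partial_{\theta_\alpha}\,.
\end{gather*}
The volume form is $dx\,d\theta$, so $u_t$ is divergence-free. We recover $v$ by projecting to $B$, and $\varrho_\alpha=g_{A,S}(\cU(v,\varrho),\partial_{\theta_\alpha})$.

Consider Newton's equation on $(M,g_{A,S})$ with the potential $P'_t=P_t-\frac12\kappa\varrho_0^2$. Its $\theta$-components say that the momenta $\rho=H^{-1}(\dot\theta+A(\dot x))$ are constant. Given this, its $x$-components are the Euler--Lagrange equations of the Routhian
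\[
\tfrac12|\dot x|^2+\sum_\alpha\rho_\alpha A_\alpha(\dot x)-\tfrac12\langle H\rho,\rho\rangle-P'_t=\cL_\rho-P_t-\tfrac12|\rho|^2\,,
\]
where we used that $\rho_0=\varrho_0$. The trajectories of $u_t$ satisfy both conditions. Their acceleration is therefore $-\nabla P'_t$, which is \eqref{euler}.
\end{proof}

\subsection{Step 3}

If $u_t$ solves \eqref{euler}, so does $c\,u_{ct}$. We may therefore replace $X$ by a small multiple, and assume that Proposition \ref{lap} applies to $\psi=\phi^{2\pi}$, where $\phi^t=\phi^t_X$. Let $B=\TT\times F$. For $p\in\cC$ and $0\leq s\leq2\pi$ put
\[
\Xi_p(s,a)=\big(s,\Psi_{s,\phi^{-s}p}(a)\big)\,.
\]
The second component is $a+\iota(\phi^{-s}p)$ for $s$ near $0$, and $a+\iota(\phi^{2\pi-s}p)$ for $s$ near $2\pi$. Hence $\Xi_p$ is a smooth volume-preserving diffeomorphism of $B$, and it depends smoothly on $p$.

Regard the $W_\alpha$ as fields on $B$, and add $\partial_s$ to $W_0$. Define
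\[
\varrho^p\big(\Xi_p(s,a)\big)=\rho(a)\,,\qquad v^p=\sum_\alpha\varrho^p_\alpha W_\alpha\,.
\]
Consider the curves $x(t)=\Xi_{\phi^tp}(\sigma+t,a)$, with $(\sigma,a)\in B$. During each lap, the point $\phi^{-s}(\phi^tp)$ with $s=\sigma+t$ modulo $2\pi$ is constant. So \eqref{lapeq} gives
\[
\dot x=\sum_\alpha\rho_\alpha(a)W_\alpha(x)\,.
\]
These curves are therefore the trajectories of $v_t=v^{\phi^tp}$, and $\varrho_t=\varrho^{\phi^tp}$ is constant along them. The field $v_t$ is divergence-free because $(\sigma,a)\mapsto x(t)$ preserves volume.

Now take Ma\~n\'e's Lagrangian \cite{Ma}
\[
\cL_\rho=\tfrac12\Big|\dot x-\sum_\alpha\rho_\alpha W_\alpha(x)\Big|^2 .
\]
It has the form \eqref{lagr} with $J=2k+4$. It vanishes together with its first derivatives along our curves, so they solve its Euler--Lagrange equations. Thus $(v_t,\varrho_t)$ is a motion, with $P_t=0$.

After the rescaling \eqref{scaling} with $\tau$ small, Lemma \ref{lift} gives a nearly flat metric on a torus of dimension $(k+4)+(2k+5)=3k+9$. The smooth map $\Theta(p)=\cU(v^p,\varrho^p/\tau)$ sends orbits to Euler solutions. It is an embedding, because $\varrho^p(0,0)=\rho(-\iota(p))$ has the numbers $-\sin p_1,\dots,-\sin p_k$ among its entries. This proves Theorem \ref{cube}. \qed

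\section{Proof of Proposition \ref{lap}}\label{s3}

We call $a$ the label of a particle, and $\eta=y-a$ its displacement, which we follow continuously in $\RR^{k+3}$. Since $\sin\eta_l=\sin y_l\cos a_l-\cos y_l\sin a_l$, any equation
\begin{equation}\label{moves}
\frac{dy}{ds}=V_0(s,y)+\sum_{l=1}^{k+2}\sin\eta_l\;V_l(s,y)
\end{equation}
is of the type \eqref{lapeq}.

\subsection{Performing one shear}

\begin{lemma}\label{shear}
Let $i\leq k+1$, let $f\in C^\infty(\RR^{k+1})$ be independent of the $i$-th variable, and let $\cI$ be an open interval. There is an equation \eqref{moves} with smooth coefficients, compactly supported in $s\in\cI$, with the following property. If all labels enter $\cI$ with the same displacement $(\zeta,0,0)$, where $\zeta\in[-1,1]^{k+1}$, then they all leave it with displacement $(\zeta+f(\zeta)e_i,0,0)$. At all intermediate times, $a\mapsto y$ is a volume-preserving diffeomorphism.
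\end{lemma}

\begin{proof}
On $[-1,1]^{k+1}$ we can write $f$ as a smooth $2\pi$-periodic function of the $k$ variables $\sin\zeta_l$, $l\neq i$. Expand it in a Fourier series, listing the frequencies by increasing length:
\[
f(\zeta)=\sum_{j\geq1}c_j\cos(\ell_j+\vartheta_j)\,,\qquad \ell_j=\sum_{l\neq i}\kappa_{jl}\sin\zeta_l\,.
\]
Here $|\kappa_{jl}|\leq j$, and $c_j=O(j^{-r})$ for every $r$. Set
\[
\delta_j=\min\big\{\tfrac12,\,|c_j|^{1/2}+2^{-j}\big\}\,,\qquad
\omega_j=\Big\lceil\exp\sqrt{\log(1/\delta_j)\log j}\,\Big\rceil\,.
\]
For $j\geq2$, write $\delta_j=j^{-T_j}$. Then $T_j\to\infty$ and $\omega_j=\lceil j^{\sqrt{T_j}}\rceil$. Also $|c_j|\leq\delta_j^2$ for large $j$. Consequently, for every $r$,
\begin{equation}\label{decay}
j^r\Big(\frac1{\omega_j}+\delta_j\omega_j^r+\frac{|c_j|}{\delta_j}\,\omega_j^r\Big)\longrightarrow0\qquad(j\to\infty)\,.
\end{equation}

A \emph{move} with field $V$ is the equation $dy/ds=\chi(s)V$, where $\chi$ is a bump function of integral one. For each $j$ we perform the following five moves, first with $\varphi=0$ and then with $\varphi=\pi/2$:
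\begin{enumerate}
\item $V=\arcsin\big(\delta_j\cos(\omega_jy_{k+3}-\varphi)\big)\,\partial_{k+2}$;
\item $V=\omega_j^{-1}\sum_{l\neq i}\kappa_{jl}\sin\eta_l\;\partial_{k+3}$, where $l\leq k+1$;
\item $V=c_j\delta_j^{-1}\sin\eta_{k+2}\,\cos(\omega_jy_{k+3}-\varphi+\vartheta_j)\,\partial_i$;
\item the opposite of (2);
\item the opposite of (1).
\end{enumerate}
All of them have the form \eqref{moves}. In each, the coefficient does not involve the coordinate being moved, so it is constant along the move.

Let $\gamma=\omega_ja_{k+3}-\varphi$. After (1) we have $\sin\eta_{k+2}=\delta_j\cos\gamma$. After (2) we have $\omega_jy_{k+3}-\varphi=\gamma+\ell_j$. So (3) adds
\[
c_j\cos\gamma\,\cos(\gamma+\ell_j+\vartheta_j)
\]
to $\eta_i$. Since $\ell_j$ does not involve $\eta_i$, moves (4) and (5) return $\eta_{k+3}$ and $\eta_{k+2}$ to zero. The two values of $\varphi$ together add $c_j\cos(\ell_j+\vartheta_j)$ to $\eta_i$, whatever the label.

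Place the ten moves of index $j$ in intervals of length $c/j^2$, all in order, so that they accumulate at a point $s_*\in\cI$. On these intervals the $C^r$ norms of the coefficients $V_l(s,y)$ are at most
\[
C_r\,j^{2r+2}\Big(\frac j{\omega_j}+\delta_j\omega_j^r+\frac{|c_j|}{\delta_j}\omega_j^r\Big),
\]
which tends to zero by \eqref{decay}. The coefficients therefore extend smoothly by zero past $s_*$. By continuity, the displacement at $s_*$ is $(\zeta+f(\zeta)e_i,0,0)$.

Finally, at every time $\eta_{k+3}$ is independent of the label, and the other components of $\eta$ depend on the label only through $a_{k+3}$. Such a map $a\mapsto a+\eta$ is a volume-preserving diffeomorphism.
\end{proof}

\subsection{Writing $\psi$ as a product of shears}

For $0\leq i\leq k$ let
\[
\psi^{(i)}(\xi)=(\psi_1(\xi),\dots,\psi_i(\xi),\xi_{i+1},\dots,\xi_k)\,.
\]
Since $\|D\psi^{(i)}-I\|\leq\frac12$, this is a diffeomorphism of $\RR^k$. It is the identity outside $\cC$, so it preserves $\cC$. The map $\sigma_i=\psi^{(i)}\circ(\psi^{(i-1)})^{-1}$ has the form $\sigma_i(\xi)=\xi+f_i(\xi)e_i$ with $|f_i|\leq1$, and $\psi=\sigma_k\circ\dots\circ\sigma_1$.

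Consider the three shears of $\RR^k\times\RR$ given by
\[
(\xi,t)\mapsto(\xi,t+f_i(\xi))\,,\quad
(\xi,t)\mapsto(\xi+te_i,t)\,,\quad
(\xi,t)\mapsto(\xi,t-f_i(\sigma_i^{-1}\xi))\,.
\]
Applied in this order, they take $(\xi,0)$ to $(\sigma_i\xi,0)$. If $\xi\in\cC$, the intermediate points lie in $[-1,1]^{k+1}$. Applying Lemma \ref{shear} to these $3k$ shears, in consecutive subintervals of $(0,2\pi)$, proves Proposition \ref{lap}. \qed

\section{Proof of Theorem \ref{universal}}\label{s4}

\subsection{Step 1}

We first replace $X$ by an ODE of a special kind.

\begin{definition}
Let $I=I^+\sqcup I^-\sqcup I^0$ be a union of nonempty finite sets, and let $\lambda>0$. A \emph{filter system} is an ODE for $(b,z)\in\RR\times\RR^I$ of the form
\begin{equation}\label{filter}
\dot b=\Phi(b,z)\,,\qquad \dot z_i=\lambda_i\,(e^{\mu_ib}-z_i)\quad(i\in I)\,,
\end{equation}
where:
\begin{enumerate}
\item $\lambda_i=\pm\lambda$ for $i\in I^\pm$, and the $\mu_i$ with $i\in I^+\cup I^-$ are positive and linearly independent over $\QQ$;
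\item $\lambda_i\geq\lambda$ and $\mu_i=1$ for $i\in I^0$;
\item $\Phi$ is a finite linear combination of monomials $e^{\nu b}z^\alpha$ with $\nu\neq0$, each of degree at most one in the variables $z^0=(z_i)_{i\in I^0}$.
\end{enumerate}
Let $Y$ be a $C^m$ field on a closed manifold $N$, with flow $\phi^t$. A \emph{filter model} of class $C^m$ for $Y$ is a $C^m$ map $(b,z):N\to\RR\times\RR^I$ that takes orbits to solutions of a filter system, such that $(b,z^0)$ is an embedding and, for some $0<\Lambda<\lambda/m$,
\begin{equation}\label{growth}
\|D^j\phi^t\|\leq Ce^{j\Lambda|t|}\qquad(1\leq j\leq m,\ t\in\RR)\,.
\end{equation}
\end{definition}

We will often use the following fact. If $f$ is continuous on $N$ and $\lambda'\neq0$, then along each orbit the equation $\dot\xi=\lambda'(f-\xi)$ has exactly one bounded solution. It is the restriction to the orbit of the function
\begin{equation}\label{average}
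\xi(p)=\int_0^\infty|\lambda'|\,e^{-|\lambda'|t}f\big(\phi^{-t\sgn\lambda'}p\big)\,dt\,.
\end{equation}
This function is positive if $f$ is. It is $C^m$ if $f$ is $C^m$, \eqref{growth} holds and $|\lambda'|>m\Lambda$.

\begin{proposition}\label{approx}
Let $X$ be a smooth field on a closed manifold $N$, let $m\geq1$ and $\epsilon>0$. There is a $C^m$ field $Y$ with $\|X-Y\|_{C^m}\leq\epsilon$ that has a filter model of class $C^m$.
\end{proposition}

This is proved in Section \ref{s5}.

\subsection{Step 2}

Filter systems of any size can be realized with nine base coordinates and a fixed number of scalars.

\begin{proposition}\label{realize}
Suppose that $Y$ has a filter model of class $C^m$. Let $B=\TT\times\TT^8$ and $J=33$, and let $\cI\subset\TT$ be an open arc. There are data $(A,S)$ on $B$ and a $C^m$ embedding $p\mapsto(v^p,\varrho^p)$ of $N$, with values in smooth pairs, such that:
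\begin{enumerate}
\item $A$, $S$ and all the $\varrho^p$ have compact support in $\cI\times\TT^8$;
\item $t\mapsto(v^{\phi^tp},\varrho^{\phi^tp})$ is a motion for every $p\in N$.
\end{enumerate}
\end{proposition}

This is proved in Section \ref{s6}.

\subsection{Step 3}

There are countably many closed manifolds up to diffeomorphism, and the space of smooth vector fields on each of them is separable. So it suffices to treat a countable list of quadruples $(N_j,X_j,m_j,\epsilon_j)$.

Apply Propositions \ref{approx} and \ref{realize} to each quadruple, using pairwise disjoint arcs $\cI_j$. By \eqref{scaling} we can assume that the resulting data satisfy $\|(A^j,S^j)\|_{C^j}\leq2^{-j}$. Then $(A,S)=\sum_j(A^j,S^j)$ is smooth.

The motions of the $j$-th system are also motions for $(A,S)$. Indeed, a particle with $\rho\neq0$ stays in $\cI_j\times\TT^8$, where $(A,S)=(A^j,S^j)$. For a particle with $\rho=0$, the Lagrangian \eqref{lagr} does not depend on the data.

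Use \eqref{scaling} once more to make $(A,S)$ small. Lemma \ref{lift} then provides one nearly flat metric on $\TT^9\times\TT^{34}=\TT^{43}$. For each $j$, the map $\Theta(p)=\cU(v^p,\varrho^p)$ is the required embedding. \qed

\section{Proof of Proposition \ref{approx}}\label{s5}

Let $n=\dim N\geq1$ and $r=m+1$. After a $C^\infty$-small perturbation, the zero set $\cZ$ of $X$ is finite. We may also assume that at each zero the eigenvalues $\alpha_i$ of $DX$ are simple, and satisfy no relation $\alpha_i=\sum k_j\alpha_j$ with integers $k_j\geq0$ and $\sum k_j\geq2$. Such zeros are hyperbolic. By Sternberg's theorem \cite{St}, $X$ is linear in a smooth chart around each of them. The word \emph{affine} will refer to these charts.

Fix a metric on $N$ and a number $\Lambda>\max\|\nabla X\|$. The variational equations give \eqref{growth} for the flow $\phi^t$ of $X$, with derivatives up to order $r$. They also give it, up to order $m$, for every $C^m$ field that is $C^1$-close to $X$. Fix $\lambda>r\Lambda$. Take $I^0=\{1,\dots,2n\}$ with $\lambda_i=i\lambda$, and take $I^\pm$ with $4n+1$ elements each. Choose exponents $\mu_i$ as in the definition.

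\subsection{Choice of the signal}

Let
\[
Q(T)=\prod_{i\in I^0}(1+T/\lambda_i)\,,\qquad Q_i(T)=Q(T)/(1+T/\lambda_i)\,.
\]
Given $f\in C^\infty(N)$, we regard $X$ as a derivation and put
\[
\beta=Q(X)f\,,\qquad z_i=Q_i(X)f\quad(i\in I^0)\,,\qquad w=(\beta,z^0)\,.
\]
Then $Xz_i=\lambda_i(\beta-z_i)$. The polynomials $Q,Q_1,\dots,Q_{2n}$ are a basis of those of degree at most $2n$. So $w$ differs from $(f,Xf,\dots,X^{2n}f)$ by a linear isomorphism of $\RR^{2n+1}$.

When $\beta>0$, we also define
\[
z_i(p)=\int_0^\infty\lambda e^{-\lambda t}\,\beta(\phi^{\mp t}p)^{\mu_i}\,dt\quad(i\in I^\pm)\,,\qquad \hat z=(z_i)_{i\in I^+\cup I^-}\,.
\]
These functions are $C^r$. With $b=\log\beta$, all the equations for the $z_i$ in \eqref{filter} hold along the orbits of $X$.

\begin{lemma}\label{signal}
There is a smooth $f$, affine near each zero, such that $\beta>0$, the map $w$ is an embedding, and $\hat z$ is injective on $N$ and an immersion on $N\setminus\cZ$.
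\end{lemma}

\begin{proof}
Near each zero, let $f_0$ be a constant plus a linear form $\ell$ such that $\ell,X\ell,\dots,X^{n-1}\ell$ are independent. This is possible because the eigenvalues are simple. Use different constants at different zeros. Extend $f_0$ smoothly to $N$, and add a constant so that $Q(X)f_0>0$.

Let $U$ be a union of small balls around the zeros. Then the map $w$ of $f_0$ is injective and immersive on $\overline U$. By hyperbolicity, the only orbits contained in $\overline U$ are the zeros. Let $\cF$ be the set of smooth $f$ with $f=f_0$ on $\overline U$ and $\beta>0$. It is open in a closed affine subspace of $C^\infty(N)$, hence a Baire space.

\smallskip
\emph{A transversality principle.} Let $\Sigma$ be a manifold. Let $E:\cF\times\Sigma\to\RR^d$ be continuous, and $C^1$ when $f$ is restricted to a finite dimensional affine family. Suppose that, for a dense set of $f$, the derivative of $E$ with respect to $f$ has rank greater than $\dim\Sigma$ at every zero of $E(f,\cdot)$. Then $E(f,\cdot)$ has no zeros for a residual set of $f$.

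To see this, fix a compact set $K\subset\Sigma$. Having no zeros in $K$ is an open condition on $f$. For $f$ in the dense set, compactness gives a finite dimensional space $V$ of variations that achieves the rank at all the zeros in $K$. The zeros of $E(f+v,x)$ with $v\in V$ small and $x\in K$ then lie in finitely many $C^1$ submanifolds of dimension $\dim V-1$. Their projection to $V$ has measure zero. So the condition is also dense, and we conclude by exhausting $\Sigma$.

\smallskip
\emph{The map $w$.} We apply the principle to the following maps:
\begin{enumerate}
\item[(a)] $w(p)-w(q)$, for $p\notin\overline U$ and $q\neq p$;
\item[(b)] $dw(e)$, for unit vectors $e$ at points $p\notin\overline U$;
\item[(c)] $(X\beta,\dots,X^{n+1}\beta)(p)$, for $p\notin\overline U$.
\end{enumerate}
In a flow box around $p$, the components are given by differential operators of distinct orders applied to $f$, up to a linear isomorphism. Variations supported near $p$ thus give the ranks $2n+1$, $2n+1$ and $n+1$. These exceed the dimensions $2n$, $2n-1$ and $n$ of $\Sigma$. So for residual $f$ the map $w$ is an embedding, and $\beta$ is nonconstant on every orbit arc outside $\overline U$.

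\smallskip
\emph{The map $\hat z$.} It separates the zeros from each other, because $\beta$ does. We apply the principle to
\begin{enumerate}
\item[(d)] $\hat z(p)-\hat z(q)$, for $p\notin\cZ$ and $q\neq p$;
\item[(e)] $d\hat z(e)$, for unit vectors $e$ at points $p\notin\cZ$.
\end{enumerate}
These maps are $C^1$ since $r\geq2$. It suffices to prove that the rank is at least $2n+1$ whenever $\beta$ is nonconstant on all arcs outside $\overline U$.

The orbit of $p$ contains a point $o\notin\overline U$, different from $p$ and $q$. Take a small flow box $(\tau,x')$ centred at $o$, with $X=\partial_\tau$, that avoids $\overline U$, $p$ and $q$. Consider variations $\delta f=\chi(\tau)\theta_\delta(x')$ supported in it, so that $\delta\beta=(Q(\partial_\tau)\chi)\,\theta_\delta$. We claim that, for a suitable $\theta_\delta$ and as $\delta\to0$, the variation of the component $i\in I^\pm$ of $E$ tends to
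\begin{equation}\label{limit}
C_\pm\,\mu_i\int\beta(\phi^\tau o)^{\mu_i-1}\,e^{\pm\lambda\tau}\,Q(\partial_\tau)\chi\;d\tau\,,
\end{equation}
where the constants $C_\pm$ do not depend on $\chi$ or $i$, and at least one of them is nonzero. Write $T_\pm(p)=\{t>0:\phi^{\mp t}p=o\}$. One of these two sets is nonempty; call its sign \emph{good}.

In case (d), take $\theta_\delta=\theta(x'/\delta)$, with $\theta$ compactly supported and $\theta(0)=1$. Dominated convergence gives \eqref{limit} with
\[
C_\pm=\lambda\sum_{t\in T_\pm(p)}e^{-\lambda t}-\lambda\sum_{t\in T_\pm(q)}e^{-\lambda t}\,.
\]
A nonempty sum equals its first term times a factor that depends only on the orbit of $o$. If $C_\pm$ vanished for the good sign, then $\min T_\pm(p)=\min T_\pm(q)$, and so $p=q$. This proves the claim in case (d).

In case (e) with $e$ parallel to $X$, use the same $\theta_\delta$ and the identity $Xz_i=\pm\lambda(\beta^{\mu_i}-z_i)$. Since $\delta\beta(p)=0$, we get \eqref{limit} with $C_\pm$ a nonzero multiple of the sum over $T_\pm(p)$.

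In case (e) with $e$ not parallel to $X$, take $\theta_\delta=\delta\,\theta(x'/\delta)$, with $\theta(0)=0$ and $d\theta(0)=\ell$. The $1$-forms $d(\beta^{\mu_i-1}\delta\beta)$ stay bounded. They converge pointwise to $\beta^{\mu_i-1}(Q(\partial_\tau)\chi)\,\ell(dx')$ on $\{x'=0\}$, and to zero elsewhere. As $\lambda>\Lambda$, dominated convergence gives \eqref{limit} with
\[
C_\pm=\lambda\,\ell\Big(\sum_{t\in T_\pm(p)}e^{-\lambda t}\,dx'(D\phi^{\mp t}e)\Big)\,.
\]
For the good sign, the first term of this sum is a nonzero vector. If the orbit is not periodic, it is the only term. If the orbit has period $T$, the sum is obtained by applying $(1-e^{-\lambda T}\mathcal P)^{-1}$ to the first term. Here $\mathcal P$ is the linearized return map or its inverse, whose spectral radius is at most $e^{\Lambda T}$. In both cases the sum is nonzero, and we choose $\ell$ not vanishing on it. The claim is proved.

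The image of the derivative of $E$ is closed, so it contains the limits \eqref{limit}. Fix a sign with $C_\pm\neq0$, and suppose that $(k_i)_{i\in I^\pm}$ annihilates these limits for all $\chi$. Then the function
\[
\tau\longmapsto e^{\pm\lambda\tau}\sum_{i\in I^\pm}k_i\mu_i\,\beta(\phi^\tau o)^{\mu_i-1}
\]
lies in the kernel of $Q(-\partial_\tau)$, which has dimension $2n$. This function determines $(k_i)$, because $\beta$ takes an interval of values on the arc and the $\mu_i$ are distinct and nonzero. So the annihilator has dimension at most $2n$, and the rank is at least $(4n+1)-2n=2n+1$.
\end{proof}

\subsection{A stabilizing feedback}

Fix $f$ as in Lemma \ref{signal}, and let $u_0=X\beta$. Write the linear control system
\[
\dot\beta=u\,,\qquad\dot z_i=\lambda_i(\beta-z_i)\quad(i\in I^0)
\]
as $\dot w=\sA w+u\,\se$. It is controllable, since the $\lambda_i$ are distinct and nonzero. On $N$ we have $Xw=\sA w+u_0\se$.

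Suppose that $c:N\to(\RR^{2n+1})^*$ satisfies $c\circ dw=du_0$. Differentiating the last identity shows that the linear equation
\begin{equation}\label{cocycle}
\dot\xi=\big(\sA+\se\,c(\phi^tp)\big)\xi
\end{equation}
preserves the bundle $dw(TN)$, and acts on it as $D\phi^t$.

\begin{lemma}\label{feedback}
There is a smooth $c$ with $c\circ dw=du_0$, locally constant near $\cZ$, for which the flow induced by \eqref{cocycle} on $\RR^{2n+1}/dw(TN)$ has norm at most $Ce^{-\lambda t}$ for $t\geq0$.
\end{lemma}

\begin{proof}
We use the weighted Gramian construction of control theory \cite{Ch}. Identify the quotient with $E_p=dw(T_pN)^\perp$, and let $\bar\se(p)$ be the projection of $\se$ to $E_p$. Let $c^0$ be the solution of $c^0\circ dw=du_0$ that vanishes on $E_p$. Let $R(t):E_p\to E_{\phi^tp}$ be the flow induced by \eqref{cocycle} with $c=c^0$. Put
\[
a(t)=R(t)^{-1}\bar\se(\phi^tp)\,,\qquad\Gamma(p)=\int_0^1e^{-2\lambda t}a(t)a(t)^T\,dt\,.
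\]
Adding a feedback, or passing to a quotient, preserves controllability on $[0,1]$. So the vectors $a(t)$, $0\leq t\leq1$, span $E_p$, and $\Gamma(p)$ is positive definite on $E_p$. Define
\[
c=c^0-\langle\Gamma^{-1}\bar\se,\cdot\rangle\,.
\]
Then $c\circ dw=du_0$. Near a zero, $w$ and $u_0$ are affine, so $E_p$ and $c^0$ are constant. Hence $\Gamma$ and $c$ are constant on a smaller neighbourhood.

Write the class of a solution of \eqref{cocycle} as $R(t)\zeta(t)$, and let
\[
G(t)=R(t)^{-1}\Gamma(\phi^tp)R(t)^{-T}=\int_t^{t+1}e^{-2\lambda(t'-t)}a(t')a(t')^T\,dt'\,.
\]
Then $\dot\zeta=ua$ with $u=-\langle G^{-1}a,\zeta\rangle$, and $\dot G\geq2\lambda G-aa^T$. Thus $V=\langle G^{-1}\zeta,\zeta\rangle$ satisfies
\[
\dot V\leq-2u^2-2\lambda V+u^2\leq-2\lambda V\,.
\]
Since $V=\langle\Gamma^{-1}R\zeta,R\zeta\rangle$ and $N$ is compact, the estimate follows.
\end{proof}

\subsection{Normal hyperbolicity and approximation}

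Let $c_0=u_0-c\cdot w$. Then $dc_0+w\cdot dc=0$, and in particular $c_0$ is locally constant near $\cZ$. We claim that there are $C^r$ functions $\tilde c_0,\tilde c$ of $\hat z$ such that, for all $p\in N$,
\begin{equation}\label{extension}
(\tilde c_0,\tilde c)(\hat z(p))=(c_0,c)(p)\,,\qquad d\tilde c_0+w(p)\cdot d\tilde c=0\ \text{ at }\hat z(p)\,.
\end{equation}
The second condition concerns all directions, not only those tangent to $\hat z(N)$.

The map $\hat z$ is a homeomorphism onto its image. Near $\hat z(p)$ with $p\in\cZ$, constants therefore solve \eqref{extension}. Near $\hat z(p)$ with $p\notin\cZ$, the immersion $\hat z$ has a local $C^r$ left inverse, and we compose $(c_0,c)$ with it. A partition of unity glues these local solutions. The terms containing derivatives of the partition cancel, because the local solutions agree on $\hat z(N)$. This proves the claim.

On $\{\beta>0\}$, consider the $C^r$ system
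\begin{equation}\label{closed}
\dot w=\sA w+\big(\tilde c_0(\hat z)+\tilde c(\hat z)\cdot w\big)\se\,,\qquad
\dot z_i=\lambda_i(\beta^{\mu_i}-z_i)\quad(i\in I^+\cup I^-)\,.
\end{equation}
The $C^r$ embedding $(w,\hat z)$ takes the orbits of $X$ to its solutions. Call the image $N'$. By \eqref{extension}, the linearization of \eqref{closed} along $N'$ is triangular, and its $w$-component is \eqref{cocycle}.

The bundles $\RR^{I^+}$ and $\RR^{I^-}$ are thus invariant. The first is contracted and the second is expanded, both at rate $\lambda$. On $TN'$ the growth rate is at most $\Lambda$ in both directions of time. The quotient by $\RR^{I^+}\oplus TN'\oplus\RR^{I^-}$ is contracted at rate $\lambda$, by Lemma \ref{feedback}.

Modulo $\RR^{I^+}$, the vectors that decay like $e^{-\lambda t}$ form a continuous invariant complement to $TN'\oplus\RR^{I^-}$. Indeed, they are given by a variation of constants integral over $[0,\infty)$, which converges because $\lambda>\Lambda$. We obtain a continuous invariant splitting $E^s\oplus TN'\oplus E^u$ in which the normal rates exceed $r\Lambda$. That is, $N'$ is $r$-normally hyperbolic.

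The persistence theorem \cite{Fe}, \cite[Theorem 4.1]{HPS} states that, in this situation, every field sufficiently $C^r$-close to \eqref{closed} near $N'$ is tangent to the image of an embedding $C^r$-close to $(w,\hat z)$. Pulling the field back by this embedding gives a $C^m$ field $Y$ on $N$, as $C^m$-close to $X$ as we wish.

In the variable $b=\log\beta$, the equation for $\dot b$ in \eqref{closed} is affine in $z^0$, with coefficients that are $C^r$ functions of $(\beta,\hat z)$. On a compact neighbourhood of $N'$, approximate each coefficient in $C^r$ by $\beta$ times a polynomial in $(\beta,\hat z)$. The result is a filter system, and we apply the persistence theorem to it. The new map $(b,z^0)$ is still an embedding, being $C^1$-close to the old one. So $Y$ has a filter model of class $C^m$. \qed

\section{Proof of Proposition \ref{realize}}\label{s6}

We regard $b$ and $z$ as functions on $N$. A dot denotes the derivative along $Y$.

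\subsection{A Hamiltonian form of the filter system}

By condition (3) in the definition, $\Phi=\partial_b\Omega$ for a linear combination $\Omega$ of the same monomials. Define $\cW(b,z)$ by the Hamilton--Jacobi equation
\[
\tfrac12(\partial_b\Omega)^2+\sum_{i\in I}\lambda_i(e^{\mu_ib}-z_i)\,\partial_{z_i}\Omega+\cW=0\,.
\]
Differentiate it with respect to $z_i$ and to $b$. We find that, along solutions of \eqref{filter}, the functions $\Pi_i=\partial_{z_i}\Omega$ satisfy
\begin{equation}\label{hamilton}
\dot\Pi_i=\lambda_i\Pi_i-\partial_{z_i}\cW\,,\qquad
\ddot b=-\sum_{i\in I}\lambda_i\mu_ie^{\mu_ib}\,\Pi_i-\partial_b\cW\,.
\end{equation}
The function $\cW$ is a finite sum of terms $c\,e^{\nu b}z^\alpha$, each of degree at most two in $z^0$. We will realize each term in its own \emph{cell}, an interval of fluid with only eight transverse coordinates.

\subsection{The cells}

Fix one term $c\,e^{\nu b}z^\alpha$. Let $I_1=I^+$ and $I_2=I^-$, and let $D_1,D_2$ be the degrees of the term in these two groups of variables. Write its $z^0$ part as $z_{i_3}^{D_3}z_{i_4}^{D_4}$, with $i_3,i_4\in I^0$ possibly equal and $D_3,D_4\in\{0,1\}$. Let $I_3=\{i_3\}$ and $I_4=\{i_4\}$. The indices in $I_l$ have a common rate, which we call $\lambda_{(l)}$. By adding terms with $c=0$, we arrange that every element of $I^0$ is the index $i_3$ of some cell.

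Fix $R>\max_N|b|$. The cell is the interval $|s|\leq11R$, and the particle with label $\sigma$ will be at $s=\sigma+b$. Choose smooth positive functions $K_1,\dots,K_4$ with
\[
K_l(s)=\sum_{i\in I_l}e^{\mu_is}\ \text{ for }|s|\leq2R\,,\qquad K_l(s)=1\ \text{ for }|s|\geq3R\,.
\]
For a function $\gamma\in C_c^\infty(-R,R)$ to be chosen, and $\xi,\varpi\in\RR^4$, set
\[
G=\gamma(\sigma)\,e^{\nu s}\prod_{l=1}^4\xi_l^{D_l}\,,\qquad
h=\sum_{l=1}^4\lambda_{(l)}\varpi_l\big(K_l(s)-\xi_l\big)+G\,.
\]
Let $\xi_l(\sigma,p)$ and $\varpi_l(\sigma,p)$ be the bounded solutions of Hamilton's equations for $h$ with $s=\sigma+b$, namely
\begin{equation}\label{agent}
\dot\xi_l=\lambda_{(l)}\big(K_l(\sigma+b)-\xi_l\big)\,,\qquad
\dot\varpi_l=\lambda_{(l)}\varpi_l-\partial_{\xi_l}G\,.
\end{equation}
They are given by \eqref{average}, applied first to $\xi$ and then to $\varpi$. So $\xi_l>0$, and both functions are smooth in $\sigma$, with all their $\sigma$-derivatives of class $C^m$ in $p$. By uniqueness of bounded solutions, $\varpi_l=0$ for $|\sigma|\geq R$, and $\xi_l=1$ for $|\sigma|\geq4R$. For the same reason,
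\begin{equation}\label{ridge}
\xi_l=\sum_{i\in I_l}e^{\mu_i\sigma}z_i\qquad\text{for }|\sigma|\leq R\,.
\end{equation}

Substitute \eqref{ridge} and $s=\sigma+b$ into $G$, and expand. Each monomial $e^{\nu b}z^{\alpha'}$ that appears is multiplied by a positive constant times $\gamma(\sigma)e^{(\nu+\alpha'\cdot\mu)\sigma}$. All these monomials have the same $z^0$ part, and $\alpha$ is one of the $\alpha'$. By the rational independence of the $\mu_i$, the exponents $\alpha'\cdot\mu$ are pairwise distinct. Distinct exponentials are linearly independent on $(-R,R)$. We can therefore choose $\gamma$ so that
\[
\int G\,d\sigma=c\,e^{\nu b}z^\alpha
\]
identically in $(b,z)\in\RR\times\RR^I$. Summing over the cells, $\sum\int G\,d\sigma=\cW$.

We now compute the total force. For $i\in I$ let
\[
\Pi'_i=\sum_{\text{cells}}\ \sum_{l:\,i\in I_l}\int e^{\mu_i\sigma}\varpi_l\,d\sigma\,.
\]
By \eqref{agent}, \eqref{ridge} and the chain rule, $\dot\Pi'_i=\lambda_i\Pi'_i-\partial_{z_i}\cW$. Both $\Pi'_i$ and $\Pi_i$ are bounded along orbits, so \eqref{hamilton} gives $\Pi'_i=\Pi_i$. Using \eqref{hamilton} again,
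\begin{equation}\label{force}
\sum_{\text{cells}}\int\partial_sh\,d\sigma=\sum_{i\in I}\lambda_i\mu_ie^{\mu_ib}\,\Pi_i+\partial_b\cW=-\ddot b\,.
\end{equation}

\subsection{The particle Lagrangian}

For now we work on the flat torus $(\RR/L\ZZ)\times(\RR/L\ZZ)^8$, with coordinates $(s,y)$ and with $L$ large. Place the cells disjointly on the first circle. In each cell, $s$ and $\sigma$ are measured from its centre.

Let $\eta_l=\log\xi_l$ and $q=(\eta,\varpi)\in\RR^8$. We put $q=0$ for labels outside the cells. The particle with label $(\sigma,a)$ moves according to
\begin{equation}\label{path}
s(t)=\sigma+b(\phi^tp)\,,\qquad y(t)=a+q(\sigma,\phi^tp)\,.
\end{equation}
At each time this is a volume-preserving diffeomorphism. It is smooth in $t$, because \eqref{filter} and \eqref{agent} are smooth ODEs. The second equation in \eqref{path} will be used to identify $q$ with $y-a$.

In terms of $q$, the equations \eqref{agent} read $\dot q=V(\sigma,s,q)$, where $V$ has components
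\[
\lambda_{(l)}\big(K_l(s)e^{-\eta_l}-1\big)\,,\qquad\lambda_{(l)}\varpi_l-D_le^{-\eta_l}G\qquad(1\leq l\leq4)\,.
\]
Let $\chi(s)$ be a cutoff, equal to $1$ for $|s|\leq6R$ and supported in $|s|<7R$. To a label in the cell we assign the Lagrangian
\begin{equation}\label{model}
\cL=\tfrac12\dot s^2+\tfrac12\big|\dot q-\chi V\big|^2+L\chi\Big(\sum_{l=1}^4(1-e^{\eta_l})\dot\varpi_l-h\Big)\,.
\end{equation}
Labels outside the cells get the free Lagrangian. We check that \eqref{path} solves the Euler--Lagrange equations of $\cL-P_t(s)$ for a suitable $P_t$.

If $|\sigma|<5R$, then $\chi=1$ near the path and $\dot q=V$. The square in \eqref{model} vanishes to second order and contributes nothing. The $q$-equations of the last term are Hamilton's equations \eqref{agent}. The $s$-equation is
\begin{equation}\label{pressure}
\partial_sP_t=-\ddot b-L\,\partial_sh\,.
\end{equation}

If $|\sigma|>4R$, then $q=0$, while $K_l=1$ and $G=0$ near the path. The last bracket in \eqref{model} equals $\sum_l(1-e^{\eta_l})(\dot\varpi_l-\lambda_{(l)}\varpi_l)$. So the last two terms of \eqref{model} both vanish to second order at $q=\dot q=0$. Only the equation $\partial_sP_t=-\ddot b$ remains, as it does for labels outside the cells. This is again \eqref{pressure}, with $\partial_sh=0$.

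By \eqref{force}, the right-hand side of \eqref{pressure} has zero integral over the circle of length $L$. Hence \eqref{pressure} defines a smooth periodic pressure.

\subsection{Counting the scalars}

It remains to put \eqref{model} in the form \eqref{lagr}. Let $D=(D_1,\dots,D_4)$, and consider the $17$ functions
\begin{equation}\label{basic}
1\,,\qquad\varpi_l\,,\qquad e^{\eta_l}\,,\qquad e^{-\eta_l}\,,\qquad\gamma(\sigma)e^{D\cdot\eta-\eta_l}\qquad(1\leq l\leq4)\,.
\end{equation}
Expanding \eqref{model} gives $\frac12\dot s^2+\frac12|\dot y|^2$, plus a term linear in $\dot y$, plus a potential. The coefficients of $\dot y$ are linear combinations of the functions \eqref{basic}. The potential is a linear combination of products of two of them. All the coefficients in these combinations are functions of $s$ supported in $|s|<7R$.

Apart from the constant and the factor $\gamma(\sigma)$, each function in \eqref{basic} is $t$ or $e^t$, where $t=\kappa\cdot q$ for some $\kappa\in\ZZ^8$. The function $q$ does not depend on $L$, so we can take $L$ so large that $|t|<L/8$ on all paths.

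Choose smooth real functions $\ell_1,\ell_2$ on $\RR/L\ZZ$ and a partition of unity $\omega_1+\omega_2=1$, such that $\ell_j'=1$ within distance $L/8$ of the support of $\omega_j$. For $|t|<L/8$ we then have
\begin{align*}
t&=\sum_{j=1}^2\omega_j(\kappa\cdot y)\big(\ell_j(\kappa\cdot y)-\ell_j(\kappa\cdot a)\big)\,,\\
e^t&=\sum_{j=1}^2\omega_j(\kappa\cdot y)\,e^{\ell_j(\kappa\cdot y)}\,e^{-\ell_j(\kappa\cdot a)}\,.
\end{align*}
So each of the $16$ nonconstant functions in \eqref{basic} requires two smooth functions of the label, besides the constant. Near the paths, all of \eqref{basic} are linear combinations of $33$ functions of the label, with coefficients that are smooth functions of the position.

Multiply these $33$ functions by a cutoff $\tilde\chi(\sigma)\geq0$, equal to $1$ for $|\sigma|\leq9R$ and supported in $|\sigma|<10R$. This does not change the Lagrangian near any path, because a label with $|\sigma|\geq9R$ never meets the support of $\chi$. Labels with $\tilde\chi\neq0$ never leave their cell, so all the cells can share the same scalars $\rho_1,\dots,\rho_{33}$. We set $\rho_0=0$. Near every path the Lagrangian now has the form \eqref{lagr}, with data supported in the cells.

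The Eulerian fields of \eqref{path} are
\[
v^p=\Phi\,\partial_s+\chi V\cdot\partial_y\,,\qquad\varrho^p(s,y)=\rho\big(\sigma,y-q(\sigma,p)\big)\,,
\]
where $\sigma=s-b(p)$ and $V$ is evaluated at $q(\sigma,p)$. They are smooth on the torus and of class $C^m$ in $p$, and we have shown that they form a motion along each orbit.

To see that $p\mapsto(v^p,\varrho^p)$ is an embedding, we recover $(b,z^0)$ from it by a smooth map. One of the scalars equals $\tilde\chi(s-b)$ in each cell, and its first moment in $s$ determines $b$. At $s=0$, in a cell with $i_3=i$, formula \eqref{ridge} shows that the $\eta_3$-component of $v^p$ is $\lambda_i(e^b/z_i-1)$. This determines $z_i$ for each $i\in I^0$.

Finally, rescale all coordinates by $2\pi/L$, and multiply the Lagrangian and the pressure by $(2\pi/L)^2$. This preserves the form \eqref{lagr} and brings us to $\TT\times\TT^8$. The number and length of the cells do not depend on $L$. So for $L$ large they can be placed inside the given arc $\cI$. \qed

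\section{Additional comments}\label{s7}

\subsection{Exact embeddings in a fixed dimension}

The natural statement beyond our results is that some fixed dimension suffices to embed every smooth flow exactly. We can neither prove nor disprove it.

The two constructions do not combine directly. In Theorem \ref{exact} the pressure does not depend on time, the particles do not interact, and each of them carries a whole point of $N$. In Theorem \ref{universal} they do interact, but each cell must be longer than the range of $b$. Only finitely many cells are then available to a given system, whereas an exact embedding by this method would call for an infinite series.

\subsection{Lower dimensions and flat metrics}

We have not optimized the numbers $6n+9$ and $43$. Our methods say nothing about dimension three. They also leave open Tao's question \cite{Tao1} about embeddings on flat manifolds: our metrics are arbitrarily close to the flat one, but the rescaling \eqref{scaling} that achieves this makes the velocity fields large.

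\end{document}
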